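\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Vn}{\mathcal{V}}
\newcommand{\Mn}{\mathcal{M}}
\newcommand{\Wn}{\mathcal{W}_\varepsilon}
\newcommand{\Ln}{\mathcal{L}_\varepsilon}
\newcommand{\Dn}{\mathcal{D}_\varepsilon}

\title{A Short Proof of the Prophet Inequality\\ under Local Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that must select one of $n$ arriving agents may be allowed to see their values only through $\varepsilon$-locally differentially private (LDP) reports. Azize, Molina, Richard and Perchet proved that, for independent values, it can earn a fraction $(1+e^{-\varepsilon})/2$ of the value of an LDP prophet, and that this fraction is tight. Their proof reduces every instance to one with two variables, through a long case analysis. We give a direct proof of about one page, which compares both players with a single threshold. The proof also shows that the ratio is unchanged when the prophet is only centrally private, and that one threshold and one randomized-response mechanism suffice to attain it. The same tools give short proofs of their two other theorems, and determine the ratio against the non-private prophet, which they left open: it is $e^{\varepsilon}/(2e^{\varepsilon}-2+n)$.
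\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An employer who meets candidates one by one, or a seller who meets buyers one by one, has to accept or decline each of them before meeting the next. Prophet inequalities measure the cost of deciding early. For independent non-negative values, the best online rule earns at least half of the expected maximum, and this has a proof of a few lines based on one threshold.

Candidates and buyers may not want to disclose their values. \citet{AMRP} model this by letting the decision maker see only locally differentially private (LDP) reports, produced by mechanisms of her choice. They compare her with a \emph{private prophet}, who also chooses LDP mechanisms but reads all the reports before selecting. Their main competitive result is that the worst-case ratio between the two is $(1+e^{-\varepsilon})/2$. Its proof is much longer than the classical one, mostly because the prophet's optimal mechanisms depend on each other and have no known closed form. We therefore ask:

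\begin{center}
\textit{Can the private prophet inequality be proved with one threshold,\\ without studying the prophet's mechanisms?}
\end{center}

\paragraph{Contributions} We show that it can, and draw some consequences.

1. \textbf{A short proof of the tight ratio.} Let $p=e^\varepsilon/(1+e^\varepsilon)$ and $q=1-p$. For a threshold $t$, let $G(t)$ be the total surplus over $t$ that randomized response can extract from the agents separately. If $t$ is at least every mean, the prophet earns at most $t+G(t)$. If $G(t)>(p-q)t$, an explicit online policy earns more than $t$. Taking $t$ to be the optimal online value bounds the prophet by $t+(p-q)t=2pt$, as required. The complete proof consists of Lemma~\ref{lem:test} and Section~\ref{sec:tight}, and uses nothing else from Sections~\ref{sec:optimal} and~\ref{sec:nonprivate}.

2. \textbf{A stronger prophet and a simpler policy.} The proof applies to a prophet who sees the true values and only has to keep the selected index differentially private (Theorem~\ref{thm:main}). It also shows that a fixed threshold attains the ratio (Corollary~\ref{cor:fixed}), which answers a question of \citet{AMRP}.

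3. \textbf{Non-private benchmarks.} We rederive their optimal stopping rule (Theorem~\ref{thm:rule}) and their ratio against non-private stopping, and close the gap in their bounds against the non-private prophet (Theorem~\ref{thm:nonprivate}).

\begin{table}[ht]
\centering
\caption{\textbf{Worst-case ratio of the optimal LDP online value to each benchmark}, for $n\ge2$ and $\theta=e^{-\varepsilon}$.}
\medskip
\begin{tabular}{llll}
\toprule
\textbf{Benchmark} & \textbf{Tight ratio} & \textbf{In \citet{AMRP}} & \textbf{Here}\\
\midrule
Locally private prophet & $(1+\theta)/2$ & proved & Theorem~\ref{thm:main}\\
Centrally private prophet & $(1+\theta)/2$ & not studied & Theorem~\ref{thm:main}\\
Non-private online rule & $1/(1+(n-1)\theta)$ & proved & Theorem~\ref{thm:nonprivate}\\
Non-private prophet & $1/(2+(n-2)\theta)$ & within a factor $2$ & Theorem~\ref{thm:nonprivate}\\
\bottomrule
\end{tabular}
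\end{table}

\section{Related Work}

The closest work is \citet{AMRP}, whose proof of the ratio $(1+e^{-\varepsilon})/2$ is the only earlier one we know of. It starts from the posterior-mean formulation of \citet{AGS} and from a dynamic program for the online value. Following \citet{HK}, it replaces the first variable by a constant and then repeatedly merges the last two variables into a long shot. Controlling the prophet's value during a merge takes several pages of estimates. Our proof uses no posterior means, dynamic program or transformation of the instance. We do borrow two things from that paper, and reprove both: the solution of the one-agent problem (Lemma~\ref{lem:test}) and the instances that show tightness.

The classical ratio $1/2$ goes back to \citet{KS}. Splitting a reward into a threshold and a surplus is the method of \citet{SC}, also used by \citet{KW}; \citet{Zhang} reviews its variants. Lemma~\ref{lem:prophet} is the private version of the standard bound $\EE[\max_i X_i]\le t+\sum_i\EE[(X_i-t)_+]$. Treating each agent's selection probability separately is familiar from Bayesian mechanism design \citep{Alaei}. The new step is Lemma~\ref{lem:online}, which produces the factor $p-q$.

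Differential privacy is due to \citet{DMNS}, and randomized response to \citet{Warner}. The triangle of feasible probabilities that we use in Lemma~\ref{lem:test} is standard in private hypothesis testing; see \citet{KOV}.

\section{Model}

We work in the model of \citet{AMRP}, with one additional benchmark.

\paragraph{Notations} Fix $\varepsilon\in[0,\infty)$, and set
\[
p=\frac{e^\varepsilon}{1+e^\varepsilon},\qquad q=1-p,\qquad \theta=\frac qp=e^{-\varepsilon}.
\]
Thus $0<q\le p$ and $1/(2p)=(1+e^{-\varepsilon})/2$. We write $x_+=\max(x,0)$, and $a_{i:j}$ for $(a_i,\dots,a_j)$. An instance $\mathbf X=X_{1:n}\in\mathcal C_n$ consists of independent, non-negative, integrable random variables with known laws, not all almost surely zero.

\subsection{Differential Privacy and Private Tests}

A Markov kernel $K$ with inputs in $\RR_+^n$ is \emph{$\varepsilon$-DP} if $K(E\mid\mathbf x)\le e^\varepsilon K(E\mid\mathbf x')$ for every event $E$ and all $\mathbf x,\mathbf x'$ that differ in one coordinate. An \emph{$\varepsilon$-LDP mechanism} is such a kernel with $n=1$.

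A \emph{private test} is a measurable $\varphi:\RR_+\to[0,1]$ such that $x\mapsto\mathrm{Ber}(\varphi(x))$ is $\varepsilon$-LDP, that is,
\begin{equation}\label{eq:test}
q\,\varphi(x)\le p\,\varphi(x')\quad\text{and}\quad q\,(1-\varphi(x))\le p\,(1-\varphi(x'))\qquad\text{for all }x,x'.
\end{equation}
Constants are private tests, and so is randomized response at a threshold $t\ge0$,
\[
\rho_t(x)=p\,\ind{x\ge t}+q\,\ind{x<t}.
\]

\subsection{Online Policies and Benchmarks}

Given $\varepsilon$-LDP mechanisms $Q_{1:n}$, agent $i$ reports $Z_i\sim Q_i(\cdot\mid X_i)$, independently across agents. An \emph{online policy} consists of the mechanisms and a stopping time $\tau\in[n]\cup\{\infty\}$ for the reports. It earns $\EE[X_\tau]$, where $X_\infty=0$. The supremum of this value over all policies is $\Wn$.

The \emph{locally private prophet} chooses the mechanisms and an index $s\in[n]$ that may depend on all of $Z_{1:n}$. The supremum of $\EE[X_s]$ is $\Ln$. The \emph{centrally private prophet} draws $s$ from any $\varepsilon$-DP kernel applied to $X_{1:n}$, and the corresponding supremum is $\Dn$. Changing one value affects only one report, so every function of the reports is $\varepsilon$-DP. Hence
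\[
\Ln\le\Dn .
\]

The non-private benchmarks are $\Mn=\EE[\max_iX_i]$ and the optimal stopping value $\Vn=V_1$, where $V_{n+1}=0$ and $V_i=\EE[\max(X_i,V_{i+1})]$ \citep{CRS}.

\section{Optimal Private Tests and Backward Induction}
\label{sec:optimal}

\subsection{The One-Agent Problem}

The surplus that randomized response extracts from agent $i$ at threshold $t$ is
\[
g_i(t)=\EE[(X_i-t)\rho_t(X_i)]=p\,\EE[(X_i-t)_+]-q\,\EE[(t-X_i)_+].
\]
The following lemma says that the best private test is $0$, $1$ or $\rho_t$.

\begin{lemma}[{\citealp[Section 4.3]{AMRP}}]\label{lem:test}
For every private test $\varphi$ and every $t\ge0$,
\[
\EE[(X_i-t)\varphi(X_i)]\le\max\bigl(0,\ \EE[X_i]-t,\ g_i(t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $a=\inf\varphi$ and $b=\sup\varphi$. The left side is at most $b\,\EE[(X_i-t)_+]-a\,\EE[(t-X_i)_+]$, which is linear in $(a,b)$. By \eqref{eq:test}, the point $(a,b)\in[0,1]^2$ satisfies $a\le b$, $qb\le pa$ and $q(1-a)\le p(1-b)$. These constraints define the convex hull of $(0,0)$, $(1,1)$ and $(q,p)$. At these three points the linear function equals $0$, $\EE[X_i]-t$ and $g_i(t)$.
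\end{proof}

\subsection{The Optimal Policy}

\begin{theorem}[{\citealp[Section 4.3]{AMRP}}]\label{thm:rule}
Let $W_{n+1}=0$ and
\[
W_i=W_{i+1}+\max\bigl(0,\ \EE[X_i]-W_{i+1},\ g_i(W_{i+1})\bigr).
\]
Let $\psi_i^*$ be $0$, $1$ or $\rho_{W_{i+1}}$, according to which term attains the maximum. Then $\Wn=W_1$, and it is optimal to request $Z_i\sim\mathrm{Ber}(\psi_i^*(X_i))$ and stop at the first $Z_i=1$.
\end{theorem}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:rule})]
Given that agent $i$ is reached, the probability of stopping is a private test of $X_i$. Apply Lemma~\ref{lem:test} with $t=W_{i+1}$ and sum over $i$.
\end{proof}

\section{Competitive Ratios Against Non-Private Benchmarks}
\label{sec:nonprivate}

The first equality below is from \citet[Section 5.1]{AMRP}. For the second, they proved the upper bound and a lower bound within a factor $2$ of it.

\begin{theorem}\label{thm:nonprivate}
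For $n\ge2$ and $\varepsilon\ge0$,
\[
\inf_{\mathbf X\in\mathcal C_n}\frac{\Wn}{\Vn}=\frac{e^\varepsilon}{n-1+e^\varepsilon}
\qquad\text{and}\qquad
\inf_{\mathbf X\in\mathcal C_n}\frac{\Wn}{\Mn}=\frac{e^\varepsilon}{2e^\varepsilon-2+n}.
\]
\end{theorem}

\begin{proof}[Proof sketch (full proof in Appendix~\ref{app:nonprivate})]
Using the test $\rho_t$ at step $i$ shows that, for every $t\ge W_{i+1}$,
\begin{equation}\label{eq:step}
\theta\,\EE[X_i]+(1-\theta)\,\EE[(X_i-t)_+]\le W_i-W_{i+1}+\theta W_1.
\end{equation}
The two lower bounds follow by summing \eqref{eq:step} with $t=V_{i+1}$ and with $t=W_1$, respectively.
\end{proof}

\section{Competitive Ratio Against Private Prophets}

\subsection{The Tight Ratio}
\label{sec:tight}

We now prove the main result. The statement about $\Ln$ is the theorem of \citet[Section 6.2]{AMRP}.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $\varepsilon\ge0$,
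\[
\inf_{\mathbf X\in\mathcal C_n}\frac{\Wn}{\Ln}=\inf_{\mathbf X\in\mathcal C_n}\frac{\Wn}{\Dn}=\frac{1+e^{-\varepsilon}}2 .
\]
\end{theorem}

The restriction $n\ge2$ is needed only for tightness: when $n=1$, all three values equal $\EE[X_1]$. We compare both players with the total surplus
\[
G(t)=\sum_{i\in S(t)}g_i(t),\qquad\text{where } S(t)=\{i\in[n]:g_i(t)>0\}.
\]

\begin{lemma}\label{lem:prophet}
If $t\ge\max_i\EE[X_i]$, then $\Dn\le t+G(t)$.
\end{lemma}

\begin{proof}
Let $s$ be drawn from an $\varepsilon$-DP kernel $K$, and set
$\varphi_i(x)=\EE[K(\{i\}\mid X_{1:i-1},x,X_{i+1:n})]$.
Averaging the privacy inequalities for the events $\{i\}$ and $[n]\setminus\{i\}$ shows that $\varphi_i$ is a private test. By independence, $\varphi_i(X_i)=\PP(s=i\mid X_i)$. Since $\EE[X_i]\le t$, Lemma~\ref{lem:test} gives
\[
\EE[X_s]-t=\sum_{i=1}^n\EE[(X_i-t)\varphi_i(X_i)]\le\sum_{i=1}^n\max(0,g_i(t))=G(t).\qedhere
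\]
\end{proof}

When $S(t)$ is non-empty, define the online policy $\tau_t$ as follows. Every agent reports $Z_i\sim\mathrm{Ber}(\rho_t(X_i))$. The policy stops at the first $i\in S(t)$ with $Z_i=1$. If there is none, it accepts the last agent of $S(t)$ anyway.

\begin{lemma}\label{lem:online}
If $t\ge0$ and $S(t)\neq\emptyset$, there is $c>0$ such that
\[
\EE[X_{\tau_t}]-t\ge c\,\bigl(G(t)-(p-q)t\bigr).
\]
\end{lemma}

\begin{proof}
Write $S=S(t)$, $k=\max S$ and $r_i=\PP(\tau_t\ge i)$. The policy always stops in $S$, and the event $\{\tau_t\ge i\}$ is independent of $(X_i,Z_i)$. Therefore
\begin{equation}\label{eq:value}
\EE[X_{\tau_t}]-t=\sum_{i\in S\setminus\{k\}}r_i\,g_i(t)+r_k\,(\EE[X_k]-t).
\end{equation}
We use $q\le\rho_t\le p$ twice. First, each $i\in S\setminus\{k\}$, once reached, is passed over with probability between $q$ and $p$. Hence $r_k>0$ and
\[
r_i\ge r_k/p\qquad\text{for } i\in S\setminus\{k\}.
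\]
Second, $g_k(t)=\EE[X_k\rho_t(X_k)]-t\,\EE[\rho_t(X_k)]\le p\,\EE[X_k]-qt$, because $X_k\ge0$. Equivalently,
\[
\EE[X_k]-t\ge\bigl(g_k(t)-(p-q)t\bigr)/p .
\]
Since $g_i(t)>0$ on $S$, substituting both bounds in \eqref{eq:value} proves the lemma with $c=r_k/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.} Take $t=\Wn$, which is finite since $\Wn\le\sum_i\EE[X_i]$. No online policy earns more than $t$. Applied to the policies that stop at a fixed index, this gives $t\ge\max_i\EE[X_i]$. Applied to $\tau_t$, it gives $G(t)\le(p-q)t$ by Lemma~\ref{lem:online}; if $S(t)$ is empty, this inequality is trivial. By Lemma~\ref{lem:prophet},
\[
\Ln\le\Dn\le t+G(t)\le(1+p-q)\,t=2p\,\Wn .
\]

\emph{Upper bound.} Let $X_1=1$. Let $X_2=1/\alpha$ with probability $\alpha\in(0,1)$ and $X_2=0$ otherwise, and let all other values be $0$. For any online policy, $\{\tau=1\}$ is independent of $X_2$, so
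\[
\EE[X_\tau]\le\PP(\tau=1)+\PP(\tau\ne1)\,\EE[X_2]=1.
\]
The locally private prophet can request $Z_2\sim\mathrm{Ber}(\rho_1(X_2))$, and select agent $2$ if $Z_2=1$ and agent $1$ otherwise. This earns $p+(1-\alpha)p+\alpha q$, which tends to $2p$ as $\alpha\to0$.
\end{proof}

The proof shows where the improvement over $1/2$ comes from. Accepting the last useful agent without a test multiplies that agent's surplus by at least $1/p$, at an additive cost of $(p-q)t/p$. Every earlier useful agent gets the same factor $1/p$ for free, because false positives make it at least $1/p$ times as likely to be reached as the last one.

\subsection{A Fixed-Threshold Policy}

The threshold $\Wn$ is convenient in the proof, but a policy does not need to compute it.

\begin{corollary}\label{cor:fixed}
Let $m=\max_i\EE[X_i]$ and $t^*=\min\{t\ge m:G(t)\le(p-q)t\}$. If $t^*=m$, stop at an agent of largest mean. Otherwise, run $\tau_{t^*}$. This policy earns at least $\frac{1+e^{-\varepsilon}}2\,\Dn$.
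\end{corollary}

\begin{proof}
Each $g_i$ is continuous and tends to $-\infty$. Thus $G=\sum_i(g_i)_+$ is continuous and eventually zero, and $t^*$ exists. Lemma~\ref{lem:prophet} gives $\Dn\le2p\,t^*$, so it suffices to earn $t^*$. This is clear if $t^*=m$.

Suppose $t^*>m$. Then $p>q$, since $p=q$ would give $g_i(m)=(\EE[X_i]-m)/2\le0$ for all $i$, and so $t^*=m$. By continuity, $G(t^*)=(p-q)t^*>0$. Hence $S(t^*)\ne\emptyset$, and Lemma~\ref{lem:online} gives $\EE[X_{\tau_{t^*}}]\ge t^*$.
\end{proof}

Under $\tau_{t^*}$, all agents use the same mechanism. The priors enter only through $t^*$ and the set $S(t^*)$, and neither depends on the order of arrival.

\section{Conclusion and Future Work}

The private prophet inequality follows from two estimates of the surplus $G(t)$, one for the prophet and one for an online threshold policy. The first uses only the probability that each agent is selected, which is why it also covers a prophet with access to the true values. Two directions seem natural. One is to select several agents, where it is less clear what should replace accepting the last useful agent. The other is $(\varepsilon,\delta)$-privacy, where a useful test need not have false positives, so the proof of Lemma~\ref{lem:online} would have to change.

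\appendix

\section{Missing Proofs of Sections~\ref{sec:optimal} and~\ref{sec:nonprivate}}

\subsection{Proof of Theorem~\ref{thm:rule}}
\label{app:rule}

\begin{proof}
Fix a policy and let $r_i=\PP(\tau\ge i)$. For each history $Z_{1:i-1}$ on which the policy has not stopped, its decision at step $i$ is a function of $Z_i$. The probability of stopping is thus a private test of $X_i$. Let $\psi_i$ be the average of these tests over the history, conditionally on $\tau\ge i$, with $\psi_i=0$ if $r_i=0$. The constraints \eqref{eq:test} are preserved by averaging, so $\psi_i$ is a private test.

The history is independent of $X_i$, so
\[
\EE[X_i\ind{\tau=i}]=r_i\,\EE[X_i\psi_i(X_i)]
\qquad\text{and}\qquad
r_{i+1}=r_i\bigl(1-\EE[\psi_i(X_i)]\bigr).
\]
By Lemma~\ref{lem:test},
\[
\EE[X_i\ind{\tau=i}]+r_{i+1}W_{i+1}
=r_i\bigl(W_{i+1}+\EE[(X_i-W_{i+1})\psi_i(X_i)]\bigr)\le r_iW_i ,
\]
with equality when $\psi_i=\psi_i^*$. Summing over $i$ gives $\EE[X_\tau]\le W_1$, with equality for the stated policy.
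\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonprivate}}
\label{app:nonprivate}

\begin{proof}
The recursion of Theorem~\ref{thm:rule} gives $W_1\ge\dots\ge W_n=\EE[X_n]=V_n$. It also gives $W_i\le\EE[\max(X_i,W_{i+1})]$, so $W_i\le V_i$ by backward induction.

\emph{Proof of \eqref{eq:step}.} Let $w=W_{i+1}$ and $t\ge w$. For every $x\ge0$,
\[
(x-w)\rho_t(x)=q(x-w)+(p-q)(x-w)\ind{x\ge t}\ge q(x-w)+(p-q)(x-t)_+ .
\]
Lemma~\ref{lem:test}, applied at threshold $w$ to the test $\rho_t$, gives $\EE[(X_i-w)\rho_t(X_i)]\le W_i-w$. Take expectations above and divide by $p=1/(1+\theta)$ to get
\[
\theta\,\EE[X_i]+(1-\theta)\,\EE[(X_i-t)_+]\le(1+\theta)(W_i-w)+\theta w=W_i-w+\theta W_i .
\]
Since $W_i\le W_1$, this proves \eqref{eq:step}.

\emph{Lower bound against $\Vn$.} With $t=V_{i+1}$, the left side of \eqref{eq:step} is at least $\EE[(X_i-V_{i+1})_+]=V_i-V_{i+1}$. Summing over $i<n$ and using $V_n=W_n$ gives $V_1\le(1+(n-1)\theta)W_1$.

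\emph{Lower bound against $\Mn$.} Take $t=W_1$. The maximum is at most $\sum_iX_i$, and also at most $t+\sum_i(X_i-t)_+$. Combining these with weights $\theta$ and $1-\theta$,
\[
\Mn\le(1-\theta)W_1+\sum_{i=1}^n\Bigl(\theta\,\EE[X_i]+(1-\theta)\,\EE[(X_i-t)_+]\Bigr).
\]
The last summand is at most $\EE[X_n]=W_n$. By \eqref{eq:step}, the others add up to at most $W_1-W_n+(n-1)\theta W_1$. Hence $\Mn\le(2+(n-2)\theta)W_1$.

\emph{Upper bounds.} We use slight variants of the instances of \citet{AMRP}. Fix $0<\alpha<\theta$. A \emph{long shot of mean $\mu$} equals $\mu/\alpha$ with probability $\alpha$, and $0$ otherwise. If $X_i$ is a long shot of mean $\theta$, then $\EE[X_i]\le1$ and
\[
g_i(1)=p(\theta-\alpha)-q(1-\alpha)=-\alpha(p-q)\le0 .
\]
So $W_{i+1}=1$ implies $W_i=1$. The same implication holds if $X_i$ is the constant $1$. Therefore $\Wn=1$ on both of the following instances:
\begin{enumerate}
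\item $n-1$ long shots of mean $\theta$, followed by the constant $1$;
\item the constant $1$, then $n-2$ long shots of mean $\theta$, then a long shot of mean $1$.
\end{enumerate}
Consider the non-private rule that selects the first non-zero long shot, or the constant if there is none. It earns at least $(1-\alpha)^{n-1}\sum_i\EE[X_i]$. On the first instance this rule is online, so $\Vn\ge(1-\alpha)^{n-1}(1+(n-1)\theta)$. On the second, it shows that $\Mn\ge(1-\alpha)^{n-1}(2+(n-2)\theta)$. Letting $\alpha\to0$ completes the proof.
\end{proof}

\end{document}
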